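\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\DeclareMathOperator{\dist}{dist}
\def\SS{\mathbb{S}}
\def\CC{\mathcal{C}}

\title{The Average Complexity of the $k$-Level by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given a simple arrangement of $n$ great-circles, pick a cell uniformly at
random. The \emph{$k$-level} is the set of vertices separated from this cell
by exactly $k$ circles. Chiu, Felsner, Scheucher, Schnider, Steiner, and Valtr
showed that for $k<n/3$ its expected size is at most $4e(k+2)^2$. Their proof
uses the zone theorem, Clarkson--Shor sampling, and two lemmas on families of
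intervals.

We replace all of these by a double count based on one observation about two
linear orders. The argument applies to every $k$, and it bounds the expected
total size of the levels $0,\dots,k$ by $8(k+1)^2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In an arrangement of $n$ lines in the plane, the vertices lying above exactly
$k$ lines form the \emph{$k$-level}. Bounding its size is the dual form of the
$k$-set problem, which goes back to Lov\'asz~\cite{Lovasz} and Erd\H{o}s,
Lov\'asz, Simmons, and Straus~\cite{ELSS}. Dey~\cite{Dey} proved the upper
bound $O(n(k+1)^{1/3})$, and a recent preprint~\cite{OpenAI} announces a power
saving for the middle level. The constructions of T\'oth~\cite{Toth} and
Nivasch~\cite{Nivasch} have levels of size $n\cdot e^{\Omega(\sqrt{\log k})}$.

Levels are measured from the bottom cell, and on the sphere any cell can play
this role. Barba, Pilz, and Schnider~\cite{BPS} asked for the total size of
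the middle level over all choices of that cell. Chiu et al.~\cite{CFSSSV}
proved that the average size of the $k$-level is $O((k+1)^2)$, whatever the
value of~$n$. The journal version of their paper extends this to the union of
the levels $0,\dots,k$. Goaoc and Welzl~\cite{GW} use a similar average for
$k=0$ to study convex hulls of random order types.

The proof in~\cite{CFSSSV} treats one circle at a time. The zone
theorem~\cite{CGL,EOS} and the sampling method of Clarkson and Shor~\cite{CS}
bound the number of vertices near the circle. For each such vertex, a lemma on
half-lines, transferred to half-circles by Carath\'eodory's theorem, bounds
the number of cells along the circle at distance~$k$. We look at two circles
at a time instead, and compare the orders in which the other circles cross
them.

\subsection{Inversions}

Let $<_1$ and $<_2$ be linear orders on a finite set $S$. A pair $(B,C)$ of
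elements is an \emph{inversion} if $B<_1C$ and $C<_2B$. It \emph{straddles} an
element $E$ if $B\le_1E\le_1C$. Its \emph{weight} is the number of
$X\in S\setminus\{B,C\}$ that satisfy exactly one of $X<_1B$ and $X<_2C$.
The following lemma, proved in Section~\ref{sec:lemma}, is our only tool.

\begin{lemma}\label{lem:inv}
For every $E\in S$ and every integer $k\ge0$, at most $k(k+1)/2$ inversions of
weight less than $k$ straddle $E$.
\end{lemma}

The proof recovers an inversion from two ranks. Chiu et al.\ use this device
in their lemma on half-lines, where a subfamily is recovered from its numbers
of left and right half-lines. Related counts of the crossings along a line
appear in the classical proofs of the zone theorem and in the bound of Alon
and Gy\H{o}ri~\cite{AG} for $(\le k)$-sets. None of these results is used here.

\subsection{Arrangements of Great Circles}
\label{ssec:circles}

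Let $\CC$ be an arrangement of $n\ge2$ great-circles on $\SS^2$ that is
\emph{simple}, meaning that no point lies on three circles. It has $V=n(n-1)$
vertices and $V+2$ cells. A circle \emph{separates} two points if they lie in
opposite open hemispheres of it. The \emph{distance} $\dist(x,y)$ is the number
of circles of $\CC$ separating $x$ from $y$; equivalently, it is the least
number of circles met by the interior of a curve from $x$ to $y$. Distances
from a cell $F$ are measured from any interior point of $F$. With the south
pole in $F$, the \emph{$k$-level} consists of the vertices at distance $k$ from
$F$, and the \emph{$(\le k)$-level} of those at distance at most~$k$.

The two circles through a vertex $w$ cut the sphere into four lunes with tips
$w$ and $-w$. We call each of them, with the tip $w$ marked, a \emph{sector
at~$w$}. Thus there are $4V$ sectors. A sector has two sides, which are
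half-circles from $w$ to $-w$. The \emph{first} side is the one that has the
sector on its left as we walk away from $w$. Each of the other $n-2$ circles
crosses each side once. Listing the crossings from $w$ to $-w$ on the first and
on the second side gives two linear orders $<_1$ and $<_2$ on these $n-2$
circles.

\section{Our Results}

In Section~\ref{sec:theorem} we prove the following.

\begin{theorem}\label{thm:main}
Let $\CC$ be a simple arrangement of $n$ great-circles, and place the south
pole in a uniformly random cell. For $0\le k<n$, the expected size of the
$(\le k)$-level is at most
\[
  4(k+1)^2\cdot\frac{n}{n-k}.
\]
In particular, it is at most $6(k+1)^2$ for $k<n/3$. For every $k\ge0$ it is at
most $8(k+1)^2$.
\end{theorem}

Since the $k$-level is part of the $(\le k)$-level and $8<4e$, this contains
the main theorem of~\cite{CFSSSV}, the bound $4e(k+2)^2$ on the expected size
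of the $k$-level for $k<n/3$. That paper also has an independent result on
randomly chosen great-spheres, which we do not treat.

\section{Proof of Lemma~\ref{lem:inv}}
\label{sec:lemma}

For an inversion $(B,C)$ of weight less than $k$ that straddles $E$, put
\[
  i=|\{X: E\le_1X,\ X<_2C\}|
  \qquad\text{and}\qquad
  j=|\{X: C<_2X,\ X<_1B\}|.
\]
Neither set contains $B$ or $C$. Members of the first set satisfy $X<_2C$ but
not $X<_1B$, because $B\le_1E$. Members of the second set satisfy $X<_1B$ but
not $X<_2C$. So the sets are disjoint and both count towards the weight, which
gives $i+j<k$.

The pair $(i,j)$ determines the inversion. Indeed, $C$ is the $(i+1)$-st
element of $\{X:E\le_1X\}$ in the order $<_2$, and then $B$ is the $(j+1)$-st
element of $\{X:C<_2X\}$ in the order~$<_1$. There are $k(k+1)/2$ pairs of
nonnegative integers with $i+j<k$. \qed

\section{Proof of Theorem~\ref{thm:main}}
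\label{sec:theorem}

Fix $0\le k<n$. Let $N$ be the number of pairs $(F,v)$ of a cell and a vertex
with $\dist(F,v)\le k$, so that the expectation in the theorem is $N/(V+2)$.
Call an ordered pair $(u,v)$ of vertices \emph{close} if $\dist(u,v)<k$ and no
circle of $\CC$ contains both. Let $P$ be the number of close pairs. We first
pass from cells to vertices by the familiar device of taking leftmost points.

\begin{claim}\label{cl:cells}
$N\le4(k+1)V+P$.
\end{claim}

\begin{proof}
Fix a vertex $v$ and one of the four sectors at $v$. Project the sector
centrally onto a vertical strip, with $v$ at infinity at the bottom. The other
$n-2$ circles become non-vertical lines, and the distance of a point from $v$
is the number of lines strictly below it.

Consider the cells $F$ in the strip with $\dist(F,v)\le k$. At most $k+1$ of
them have an edge on the left border, namely the lowest ones along that border.
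For any other such $F$, the leftmost point is a vertex $u$, which by simplicity
lies strictly inside the strip. This vertex determines $F$ as the cell
immediately to its right. Exactly one of the two lines through $u$ passes below
$F$, so $\dist(u,v)=\dist(F,v)-1$ and $(u,v)$ is close. Summing over the $4V$
sectors proves the claim.
\end{proof}

\begin{claim}\label{cl:pairs}
$(n-k)P\le4k(k+1)\,nV$.
\end{claim}

\begin{proof}
Let $(u,v)$ be close. In the arrangement of the four circles through $u$ or
$v$, the interior of the shortest arc from $u$ to $v$ lies in a single
cell~$Q$. This cell is convex and has $u$ and $v$ as corners, so each of the
four circles carries exactly one of its sides. Name its corners $w,u,w',v$ in
counterclockwise order, and let $A,B,C,D$ be the circles carrying
$wu,uw',w'v,vw$, respectively. See Figure~\ref{fig:quad}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}
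  \fill[gray!15]
    plot[domain=-1.6:1.6] (\x,{0.075*(\x)*(\x)-1.2}) --
    plot[domain=1.6:-1.6] (\x,{1.2-0.075*(\x)*(\x)}) -- cycle;
  \draw plot[domain=-4:4,smooth] (\x,{0.075*(\x)*(\x)-1.2});
  \draw plot[domain=-4:4,smooth] (\x,{1.2-0.075*(\x)*(\x)});
  \draw[line width=2pt] plot[domain=1.6:4,smooth] (\x,{0.075*(\x)*(\x)-1.2});
  \draw[line width=2pt] plot[domain=-4:-1.6,smooth] (\x,{1.2-0.075*(\x)*(\x)});
  \draw (-1.6,-1.008) -- (-1.6,1.008);
  \draw (1.6,-1.008) -- (1.6,1.008);
  \draw[dashed] (1.6,-1.008) -- (-1.6,1.008);
  \fill (-1.6,-1.008) circle (2pt) node[below=2pt] {$w$};
  \fill (1.6,-1.008) circle (2pt) node[below=2pt] {$u$};
  \fill (1.6,1.008) circle (2pt) node[above=2pt] {$w'$};
  \fill (-1.6,1.008) circle (2pt) node[above=2pt] {$v$};
  \fill (4,0) circle (2pt) node[right=2pt] {$p$};
  \fill (-4,0) circle (2pt) node[left=2pt] {$-p$};
  \node[below] at (0,-1.2) {$A$};
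  \node[right] at (1.6,0) {$B$};
  \node[above] at (0,1.2) {$C$};
  \node[left] at (-1.6,0) {$D$};
  \node at (0.6,0.45) {$Q$};
\end{tikzpicture}
\caption{The quadrilateral $Q$ in a lune bounded by $A$ and $C$. A circle that
does not separate $u$ from $v$ meets one of the two bold arcs.}
\label{fig:quad}
\end{figure}

The sector at $w$ containing $Q$ has $u$ on its first side and $v$ on its
second side. Since $C$ misses the side $wu$ of $Q$ and $B$ misses the side
$vw$, the pair $(B,C)$ is an inversion of the two orders of this sector. A
circle $X\notin\{A,B,C,D\}$ separates $w$ from $u$ precisely if $X<_1B$, and
$w$ from $v$ precisely if $X<_2C$. Hence the weight of $(B,C)$ is
$\dist(u,v)<k$.

Let $m(u,v)$ be the number of circles straddled by this inversion. The sector
and the inversion determine $(u,v)$. Applying Lemma~\ref{lem:inv} to each of
the $4V$ sectors and each of the $n-2$ choices of $E$ therefore gives
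\begin{equation}\label{eq:upper}
  \sum_{(u,v)\text{ close}}m(u,v)\;\le\;4V\cdot n\cdot\frac{k(k+1)}2 .
\end{equation}

For a lower bound, consider the lune bounded by $A$ and $C$ that contains $Q$.
Name its tips $p$ and $-p$ so that its boundary reads $w,u,p,w',v,-p$. Then
$m(u,v)$ counts the circles other than $A$ that meet the closed arc from $u$
to~$p$; these include $B$ and $C$. The reversed pair $(v,u)$ is also close, and
$m(v,u)$ counts the circles other than $C$ that meet the closed arc from $v$
to~$-p$; these include $D$ and $A$. Every further circle avoids the four points
$p,u,v,-p$ and separates $p$ from $-p$, so it separates two consecutive points
of this list. Unless it separates $u$ from $v$, it thus meets one of the two
arcs. It follows that
\[
  m(u,v)+m(v,u)\;\ge\;n-\dist(u,v)\;>\;n-k.
\]
So the sum in~\eqref{eq:upper} is at least $(n-k)P/2$, and the claim follows.
\end{proof}

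\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two claims, the expected size of the $(\le k)$-level is
\[
  \frac{N}{V+2}\;\le\;4(k+1)+4k(k+1)\cdot\frac{n}{n-k}
  \;\le\;4(k+1)^2\cdot\frac{n}{n-k}.
\]
This is at most $6(k+1)^2$ for $k<n/3$ and at most $8(k+1)^2$ for $k\le n/2$.
For $k>n/2$ the whole arrangement has fewer than $n^2<4k^2$ vertices.
\end{proof}

\section{Discussion}

For $k=0$ the expectation equals $4V/(V+2)$, so the constant $4$ in
Theorem~\ref{thm:main} cannot be lowered. The quadratic growth is also best
possible, by a standard packing argument (see Welzl~\cite{Welzl}). Let
$k\le n-2$, and follow a generic half-circle starting at the south pole. For
$1\le i\le k+1$, walk both ways along the $i$-th circle that it crosses. The
first $k+2-i$ vertices in each direction belong to the $(\le k)$-level. No
vertex is counted more than twice, so for every south pole the $(\le k)$-level
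has at least $\binom{k+2}{2}$ vertices.

\medskip
For a single level the right order may be smaller. Theorem~\ref{thm:main}
shows that the mean of the expected sizes of the levels $0,\dots,k$ is at most
$8(k+1)$. Our argument does not give a linear bound for each of them, because
the two ranks in Lemma~\ref{lem:inv} account for only part of the weight.

\begin{question}
Is the expected size of the $k$-level $O(k+1)$ for every simple arrangement of
great-circles?
\end{question}

A positive answer would rule out the arrangements with superlinear expected
middle level asked for in~\cite{CFSSSV}.

\begin{thebibliography}{99}
\small

\bibitem{AG}
N.~Alon and E.~Gy\H{o}ri.
The number of small semispaces of a finite set of points in the plane.
\emph{J. Combin. Theory Ser. A} 41 (1986), 154--157.

\bibitem{BPS}
L.~Barba, A.~Pilz, and P.~Schnider.
Sharing a pizza: bisecting masses with two cuts.
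arXiv:1904.02502, 2019.

\bibitem{CGL}
B.~Chazelle, L.~J. Guibas, and D.~T. Lee.
The power of geometric duality.
\emph{BIT} 25 (1985), 76--90.

\bibitem{CFSSSV}
M.-K. Chiu, S.~Felsner, M.~Scheucher, P.~Schnider, R.~Steiner, and P.~Valtr.
On the average complexity of the $k$-level.
arXiv:1911.02408, 2019. Journal version in \emph{J. Comput. Geom.} 11 (2020).

\bibitem{CS}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{Dey}
T.~K. Dey.
Improved bounds for planar $k$-sets and related problems.
\emph{Discrete Comput. Geom.} 19 (1998), 373--382.

\bibitem{EOS}
H.~Edelsbrunner, J.~O'Rourke, and R.~Seidel.
Constructing arrangements of lines and hyperplanes with applications.
\emph{SIAM J. Comput.} 15 (1986), 341--363.

\bibitem{ELSS}
P.~Erd\H{o}s, L.~Lov\'asz, A.~Simmons, and E.~G. Straus.
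Dissection graphs of planar point sets.
In \emph{A Survey of Combinatorial Theory}, North-Holland, 1973, 139--149.

\bibitem{GW}
X.~Goaoc and E.~Welzl.
Convex hulls of random order types.
arXiv:2003.08456, 2020.

\bibitem{Lovasz}
L.~Lov\'asz.
On the number of halving lines.
\emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 14 (1971), 107--108.

\bibitem{Nivasch}
G.~Nivasch.
An improved, simple construction of many halving edges.
In \emph{Surveys on Discrete and Computational Geometry}, Contemp. Math. 453,
AMS, 2008, 299--305.

\bibitem{OpenAI}
OpenAI.
A power saving for planar halving lines.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem{Toth}
G.~T\'oth.
Point sets with many $k$-sets.
\emph{Discrete Comput. Geom.} 26 (2001), 187--194.

\bibitem{Welzl}
E.~Welzl.
On spanning trees with low crossing numbers.
In \emph{Data Structures and Efficient Algorithms}, LNCS 594, Springer, 1992,
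233--249.

\end{thebibliography}

\end{document}
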